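\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hfg}{\widehat{\fg}}
\newcommand{\hfb}{\widehat{\mathfrak{b}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\Lg}{\mathbf{L}\fg}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\bl}{\bar{\lambda}}
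\newcommand{\gL}{\Lambda}
\newcommand{\gD}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bw}{\bm{\varpi}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title[Skew Howe duality and graded limits]{Skew Howe duality and graded limits
of minimal affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Naoi's theorems on minimal affinizations of type $ABC$,
which identify the graded limit with a generalized Demazure module and give its
defining relations. The two current algebra modules are compared inside an exterior
algebra, by means of skew Howe duality and the Gram--Schmidt process. The argument
also expresses the graded multiplicities as sums of Littlewood--Richardson
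coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra of rank $n$. In general the action of
$U_q(\fg)$ on a simple module $V_q(\gl)$ does not extend to the quantum loop algebra
$U_q(\Lg)$. The minimal affinizations of Chari \cite{C95} are the smallest simple
$U_q(\Lg)$-modules with highest weight $\gl$. In type $ABC$ they were classified in
\cite{C95,CP95b,CP96}. Setting $q=1$ and shifting the loop variable turns a minimal
affinization $L_q(\bpi)$ into a module $L(\bpi)$ over the current algebra $\fg[t]$.
This module, the \emph{graded limit}, has the same multiplicities as $L_q(\bpi)$.

For Kirillov--Reshetikhin modules of classical type, the graded limits were
determined in \cite{C01,CM}. Moura \cite{Mo} proposed two descriptions in general,
one by generators and relations and one as a cyclic submodule of a tensor product.
Naoi \cite{N13} established them in type $ABC$, after modifying the second in type
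$C$. The results were later extended to the regular case of type $D$ \cite{N14} and
to type $G_2$ \cite{LN}. For a recent geometric construction of some minimal
affinizations, see \cite{N26}.

The purpose of this article is to give a simpler proof of Naoi's two theorems.
Assume that $\fg$ is of type $ABC$ and that $L_q(\bpi)$ is a minimal affinization of
$V_q(\gl)$. For extremal weight vectors $v_{\xi_1},\dots,v_{\xi_p}$ of integrable
highest weight modules over the affine Lie algebra $\hfg$, let
$D(\xi_1,\dots,\xi_p)$ be the module generated by
$v_{\xi_1}\otimes\dots\otimes v_{\xi_p}$ over the Borel subalgebra of $\hfg$.

\begin{Thm}[{\cite[Theorem 4.5]{N13}}]
There is an isomorphism of $\fg[t]$-modules
$L(\bpi)\cong D(w_\circ\xi_1,\dots,w_\circ\xi_n)$, where $w_\circ$ is the longest
element of the Weyl group and the weights $\xi_i$ are given in Subsection
\ref{ss:main}.
\end{Thm}

Let $\gD_+^1$ be the set of positive roots in which no simple root occurs more than
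once. For $\gl=\sum_i\gl_i\varpi_i$, let $M(\gl)$ be the $\fg[t]$-module with one
generator $v$ and the relations
\begin{equation}\label{eq:rel}
\begin{gathered}
\fn_+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s0}\langle h,\gl\rangle v\ \
(h\in\fh,\ s\ge0),\\
f_i^{\gl_i+1}v=0\ \ (1\le i\le n),\qquad t^2\fn_-[t]v=0,\qquad
(f_\ga\otimes t)v=0\ \ (\ga\in\gD_+^1).
\end{gathered}
\end{equation}

\begin{Thm}[{\cite[Theorem 4.6]{N13}}]
There is an isomorphism of $\fg[t]$-modules $L(\bpi)\cong M(\gl)$.
\end{Thm}

Write $D=D(w_\circ\xi_1,\dots,w_\circ\xi_n)$. As in \cite{Mo,N13}, we construct
surjections $M(\gl)\twoheadrightarrow L(\bpi)\twoheadrightarrow D$ and show that
$M(\gl)\cong D$. Each of the three steps is shortened.

The main change is in the proof of $M(\gl)\cong D$. In \cite{N13} the annihilator of
the generator of $D$ is computed by a double induction along a reduced word,
separately in types $B$ and $C$, using Joseph's results \cite{J} and the character
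formula of \cite{LLM}. We compute no annihilator and use no character formula for
Demazure modules. The $\fg$-highest weight vectors of $D$ can be seen in an exterior
algebra $\ext(E\otimes F)$, on which the relevant elements $f_\ga\otimes t$ act by
contraction with a bilinear form on $F$. The orbit of this form under a Borel
subgroup of $GL(F)$ is dense. Together with skew Howe duality, this shows that a
relation valid in $D$ remains valid for all forms and all tensors of symmetry type
$\gl$. Such a relation cannot involve a dominant weight. The argument is the same in
types $B$ and $C$.

The surjection $M(\gl)\twoheadrightarrow L(\bpi)$ is obtained from a direct
computation with the Drinfeld relations, in place of $q$-characters. For
$L(\bpi)\twoheadrightarrow D$ we cut $\gl$ into sums of at most two fundamental
weights, so the graded limits of general Kirillov--Reshetikhin modules are not
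needed. The results on quantum loop algebras that we quote are collected in Section
\ref{s:quantum}. All of them predate \cite{N13} and are used there as well, directly
or through \cite{CM}.

Several ingredients come from earlier work. The passage to a tensor product is
Moura's. The pairing of fundamental weights in type $C$, the finite type subalgebra
$\fk\subseteq\hfg$ of Subsection \ref{ss:classical}, and the statements of
Proposition \ref{p:string} and Lemma \ref{l:block} appear in \cite{N13}. Lemma
\ref{l:hw} follows arguments of \cite{C01,CG}. Skew Howe duality and the use of open
Borel orbits are classical \cite{H}; the former has recently been applied to local
Weyl modules of type $A$ in \cite{CHNT}.

Sections \ref{s:lie} and \ref{s:quantum} contain the preliminaries on Lie algebras
and on quantum loop algebras. The theorems and a multiplicity formula are stated in
Section \ref{s:main} and proved in Section \ref{s:proof}.

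\medskip
\noindent\textbf{Index of notation}

\noindent 2.1: $\ve_i$, $\omega_r$, $\kappa$, $m$, $\Psi$.\quad
2.2: $v_\xi$, $D(\xi_1,\dots,\xi_p)$.\quad
3.2: $\bw_{i,a}$, $\ba_{i,a}$, $L_q(\bpi)$.\\
3.3: $\zeta_i$.\quad 4.1: $L(\bpi)$, $\bar v_{\bpi}$.\quad
4.2: $\eta_j$, $\xi_i$, $\bl$, $\gl^\circ$.\quad
5.1: $T(\gl)$, $\fl$, $\fu$, $\fp$, $R$, $\cF_z$.

\section{Lie algebras}\label{s:lie}

\subsection{Notation and basics}

Throughout, $\fg=\fn_+\oplus\fh\oplus\fn_-$ is of type $A_n$, $B_n$ or $C_n$, with
nodes $I=\{1,\dots,n\}$ numbered as in \cite{Kac}. We write $\ga_i$, $\varpi_i$,
$P^+$, $\gD_+$ and $W$ for the simple roots, fundamental weights, dominant weights,
positive roots and Weyl group, and set $\varpi_0=0$. Let
$c_{ij}=\langle\ga_i^\vee,\ga_j\rangle$, and let $d_i$ be the coprime positive
integers with $d_ic_{ij}=d_jc_{ji}$. Fix root vectors $e_\ga,f_\ga$
($\ga\in\gD_+$) with $[e_\ga,f_\ga]=\ga^\vee$, and put $e_i=e_{\ga_i}$,
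$f_i=f_{\ga_i}$. The invariant form is normalized by $(\ga,\ga)=2$ for long roots.
The simple $\fg$-module with highest weight $\mu$ is $V(\mu)$. We have
$\gD_+^1=\{\ga_i+\dots+\ga_j\mid i\le j\}$, and we put
$\Psi=\gD_+\setminus\gD_+^1$. In type $A$ this set is empty.

In type $BC$ we use the usual coordinates, in which $\ga_i=\ve_i-\ve_{i+1}$ for
$i<n$, and we define two integers $\kappa$ and $m$:
\[
\begin{array}{c|cccc}
 &\ga_n&\kappa&m&\Psi\\ \hline
B_n&\ve_n&1&n&\{\ve_i+\ve_j\mid i<j\le m\}\\
C_n&2\ve_n&2&n-1&\{\ve_i+\ve_j\mid i\le j\le m\}
\end{array}
\]
Then $(\ve_i,\ve_j)=\delta_{ij}/\kappa$. Put $\omega_r=\ve_1+\dots+\ve_r$. This
equals $\varpi_r$, except that $\omega_n=2\varpi_n$ in type $B$. A partition $\mu$
with at most $n$ parts is identified with $\sum_i\mu_i\ve_i$, so that $\omega_r$ is
a column of height $r$.

Let $\hfg=\fg\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d$ be the affine Lie algebra. Its
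Borel subalgebra $\hfb$ is spanned by $\fh$, $K$, $d$, $\fn_+$ and $t\fg[t]$. We
denote by $\hW$, $\hP^+$, $\delta$ and $\gL_0$ its Weyl group, dominant integral
weights, null root and basic fundamental weight, and by $e_0,f_0$ the additional
Chevalley generators. For a root $\beta$ and a weight $\eta$ of $\fg$ we have
$(\beta+s\delta,\eta+\gL_0)=(\beta,\eta)+s$.

\subsection{Demazure modules and generalizations}

Let $\hV(\gL)$ be the simple $\hfg$-module with highest weight $\gL\in\hP^+$. For
$\xi\in\hW\gL$, let $v_\xi\in\hV(\gL)$ be a nonzero vector of weight $\xi$. Every
integral weight of positive level lies in $\hW\hP^+$. Since $\xi$ has maximal length
among the weights of $\hV(\gL)$ \cite[Proposition 11.4]{Kac}, we have
\begin{equation}\label{eq:ext}
\hfg_\gamma v_\xi=0\quad\text{for every real root $\gamma$ with }(\gamma,\xi)\ge0.
\end{equation}
Set $D(\xi_1,\dots,\xi_p)=U(\hfb)(v_{\xi_1}\otimes\dots\otimes v_{\xi_p})$.

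\begin{Lem}\label{l:dem}
Let $\xi_1,\dots,\xi_p\in\hW\hP^+$ and $v=v_{\xi_1}\otimes\dots\otimes v_{\xi_p}$.

{\upshape(i)} If all $\xi_j$ are dominant for $\fg$, then
$D(w_\circ\xi_1,\dots,w_\circ\xi_p)=U(\fg[t])v$.

{\upshape(ii)} If $\xi=\sum_j\xi_j$ has positive level and
$(\gamma,\xi_j)(\gamma,\xi_k)\ge0$ for all $j,k$ and all real roots $\gamma$, then
$v_\xi\mapsto v$ extends to an embedding of $\hfg$-modules.
\end{Lem}

\begin{proof}
(i) The vector $v$ generates a simple $\fg$-module with lowest weight vector
$v'=\bigotimes_jv_{w_\circ\xi_j}$. As $\fn_-v'=0$, we get
$U(\hfb)v'=U(\fg[t])v'=U(\fg[t])v$.

(ii) Choose $w\in\hW$ with $w\xi\in\hP^+$. By the sign condition every $w\xi_j$ is
dominant. The assertion follows from the usual embedding
$\hV(w\xi)\subseteq\bigotimes_j\hV(w\xi_j)$ by applying a lift of $w^{-1}$.
\end{proof}

\section{Quantum loop algebras}\label{s:quantum}

\subsection{Definitions and basics}

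Put $q_i=q^{d_i}$. The Hopf algebra $U_q(\Lg)$ over $\C(q)$ has the Drinfeld
generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,s}$ ($i\in I$, $r\in\Z$,
$s\in\Z\setminus\{0\}$), normalized as in \cite{C01,N13}. The $k_i^{\pm1}$ and
$h_{i,s}$ generate a commutative subalgebra $U_q(\mathbf L\fh)$. Set
\[
\phi_i^\pm(u)=\sum_{r\in\Z}\phi^\pm_{i,r}u^r
=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{s>0}h_{i,\pm s}u^{\pm s}\Big).
\]
Besides the triangular decomposition, we use only the following relations:
\begin{gather}
k_ix^\pm_{j,r}k_i^{-1}=q_i^{\pm c_{ij}}x^\pm_{j,r},\qquad
[h_{i,s},x^\pm_{j,r}]
=\pm\frac{q_i^{sc_{ij}}-q_i^{-sc_{ij}}}{s(q_i-q_i^{-1})}\,x^\pm_{j,r+s},
\label{eq:D1}\\
[x^+_{i,s},x^-_{j,r}]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},
\qquad [x^-_{i,s},x^-_{j,r}]=0\ \text{ if }|i-j|\ge2.\label{eq:D2}
\end{gather}

\subsection{Finite-dimensional modules}

Let $P_q$ be the multiplicative group of $I$-tuples of rational functions in $u$
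generated by the elements $\bw_{i,a}$ ($i\in I$, $a\in\C(q)^\times$), where
$\bw_{i,a}$ has $i$-th entry $1-au$ and all other entries $1$. Let $P_q^+$ be the
submonoid that they generate. We put $\bw_{0,a}=1$, and define a homomorphism $\wt$
by $\wt(\bw_{i,a})=\varpi_i$. An element $\brho\in P_q$ is an
\emph{$\ell$-weight} of a module if the module contains a joint eigenvector on which
$\phi_i^\pm(u)$ acts by the expansion in $u^{\pm1}$ of
\begin{equation}\label{eq:lwt}
q_i^{\deg\brho_i}\,\brho_i(q_i^{-1}u)/\brho_i(q_iu).
\end{equation}
For $\bpi\in P_q^+$, let $L_q(\bpi)$ be the simple module generated by such an
eigenvector $v_{\bpi}$, of $\ell$-weight $\bpi$, which is killed by all
$x^+_{i,r}$. It is finite-dimensional. The module $L_q(\bpi\bpi')$ is a subquotient
of $L_q(\bpi)\otimes L_q(\bpi')$, and the $U_q(\fg)$-module structure of
$L_q(\bw_{i,a})$ does not depend on $a$ \cite{CP95a}.

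We need three more published facts. The first is the dual form of the cyclicity
theorem for tensor products of fundamental modules.

\begin{Thm}[\cite{C02,Kas}]\label{t:cyc}
Suppose that $b_{k+1}/b_k=q^{p_k}$ with integers $p_k\ge d_{i_k}+d_{i_{k+1}}$ for
$1\le k<N$. Then the tensor product of the vectors $v_{\bw_{i_k,b_k}}$ generates a
submodule of $L_q(\bw_{i_1,b_1})\otimes\dots\otimes L_q(\bw_{i_N,b_N})$ isomorphic
to $L_q(\prod_k\bw_{i_k,b_k})$.
\end{Thm}

With the opposite coproduct the order of the factors is reversed, which makes no
difference below. The second fact is needed only in type $C$, where we put
\begin{equation}\label{eq:A}
\begin{aligned}
\ba_{i,a}&=\bw_{i,aq}\,\bw_{i,aq^{-1}}\,\bw_{i-1,a}^{-1}\,\bw_{i+1,a}^{-1}
\qquad(i<n),\\
\ba_{n,a}&=\bw_{n,aq^2}\,\bw_{n,aq^{-2}}\,\bw_{n-1,aq}^{-1}\,\bw_{n-1,aq^{-1}}^{-1}.
\end{aligned}
\end{equation}
Note that $\wt(\ba_{i,a})=\ga_i$.

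\begin{Thm}[\cite{FR}, {\cite[Theorem 4.1]{FM}}]\label{t:FM}
Every composition factor of $L_q(\bw_{r,a})\otimes L_q(\bw_{s,b})$ has the form
$L_q(\bnu)$, where $\bnu\in P_q^+$ and
$\bnu=\bw_{r,a}\bw_{s,b}\prod_{i,c}\ba_{i,c}^{-u(i,c)}$ with $u(i,c)\in\Z_{\ge0}$.
\end{Thm}

Indeed, by \cite{FM} the $\ell$-weights of a fundamental module are obtained from
the highest one by dividing by elements $\ba_{i,c}$, and by \cite{FR}
$\ell$-weights multiply in tensor products. The third fact is needed only in type
$B$.

\begin{Thm}[\cite{C01}]\label{t:B}
Let $\fg$ be of type $B$. Put $\brho=\bw_{r,a}$ if $1\le r<n$, and
$\brho=\bw_{n,a}\bw_{n,aq^2}$ if $r=n$. Then
$L_q(\brho)\cong\bigoplus_{0\le p\le r/2}V_q(\omega_{r-2p})$ as a
$U_q(\fg)$-module.
\end{Thm}

\subsection{Minimal affinizations}

We refer to \cite{C95} for the definition of minimal affinizations, since only their
classification is used.

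\begin{Thm}[\cite{C95,CP95b,CP96}]\label{t:class}
Let $\gl=\sum_i\gl_i\varpi_i\in P^+$. The module $L_q(\bpi)$ is a minimal
affinization of $V_q(\gl)$ if and only if
$\bpi=\prod_{i\in I}\prod_{k=1}^{\gl_i}\bw_{i,\zeta_iq_i^{1-2k}}$, where the
$\zeta_i\in\C(q)^\times$ satisfy one of the conditions
\begin{enumerate}
\item[(I)] $\zeta_iq_i^{-2\gl_i}=q_i^{-c_{i,i+1}}\zeta_{i+1}$ for all $i<n$,
\item[(II)] $\zeta_iq_i^{-2\gl_i}=q_i^{-c_{i,i-1}}\zeta_{i-1}$ for all $i>1$.
\end{enumerate}
\end{Thm}

In the notation of \cite{N13}, $\zeta_i=a_iq_i^{\gl_i}$. Write
$\gl=\varpi_{i_1}+\dots+\varpi_{i_N}$ with $i_1\ge\dots\ge i_N$. Then the conditions
say that $\bpi=\bw_{i_1,b_1}\cdots\bw_{i_N,b_N}$ with
\begin{equation}\label{eq:chain}
b_{k+1}/b_k=q^{\pm e(i_{k+1},i_k)},\qquad
e(i,j)=d_i+d_j-\sum_{i\le r<j}d_rc_{r,r+1},
\end{equation}
where the sign is $+$ for all $k$ in case (I) and $-$ for all $k$ in case (II). In
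particular, any product of consecutive factors $\bw_{i_k,b_k}$ again defines a
minimal affinization.

\subsection{Classical limits}\label{ss:limit}

The facts in this subsection are from \cite{CP01,C01}. Let $\bA=\C[q,q^{-1}]$, and
let $U_{\bA}$ be the $\bA$-subalgebra generated by the $k_i^{\pm1}$ and the divided
powers of the $x^\pm_{i,r}$. It coincides with Lusztig's integral form. Hence it is
a Hopf subalgebra, and its coproduct specializes to that of $U(\Lg)$, where
$\Lg=\fg\otimes\C[t,t^{-1}]$.

Let $P_{\bA}^+$ be the monoid generated by the $\bw_{i,a}$ with
$a\in\C^\times q^{\Z}$. For $\bpi\in P_{\bA}^+$, the space
$L_{\bA}(\bpi)=U_{\bA}v_{\bpi}$ is an $\bA$-lattice in $L_q(\bpi)$. Its quotient by
$(q-1)L_{\bA}(\bpi)$ is an $\Lg$-module, on which $x^+_{i,r}$ and $x^-_{i,r}$ act as
$e_i\otimes t^r$ and $f_i\otimes t^r$. This quotient has the same character as
$L_q(\bpi)$, and is generated over $\fg[t]$ by the image $\bar v_{\bpi}$ of
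$v_{\bpi}$.

\section{Main theorems and corollaries}\label{s:main}

\subsection{Graded limit}

Fix $\gl\in P^+$ and $\bpi\in P_{\bA}^+$ such that $L_q(\bpi)$ is a minimal
affinization of $V_q(\gl)$. We assume $\gl\ne0$, the case $\gl=0$ being trivial. All
$\zeta_i$ and all $b_k$ take the same value $a\in\C^\times$ at $q=1$. The
\emph{graded limit} $L(\bpi)$ is the space $L_{\bA}(\bpi)/(q-1)L_{\bA}(\bpi)$, with
$x\otimes t^s\in\fg[t]$ acting as $x\otimes(t-a)^s\in\Lg$.

\subsection{Main theorems}\label{ss:main}

We cut the sequence $\varpi_{i_1},\dots,\varpi_{i_N}$ ($i_1\ge\dots\ge i_N$) into
consecutive groups of one or two terms, as follows.
\begin{itemize}
\item In type $A$, each term forms a group.
\item In type $B$, the terms $\varpi_n$ are paired off from the left, and each
remaining term forms a group.
\item In type $C$, the terms other than $\varpi_n$ are paired off from the left, and
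each remaining term forms a group.
\end{itemize}
The sums $\eta_1,\dots,\eta_l$ of these groups are called the \emph{blocks} of
$\gl$. Let $\xi_i$ be the sum of $\eta_j+\gL_0$ over the groups whose largest index
is $i$.

These are the weights used in \cite[Subsection 4.2]{N13}. Indeed
$\xi_i=\gl_i(\varpi_i+\gL_0)$, with two exceptions. In type $B$ we have
$\xi_n=\gl_n\varpi_n+\lceil\gl_n/2\rceil\gL_0$. In type $C$, for $i<n$ with
$\gl_i>0$, we have
\[
\xi_i=p_{i^\flat}\varpi_{i^\flat}+(\gl_i-p_i)\varpi_i
+\tfrac12(\gl_i-p_i+p_{i^\flat})\gL_0 .
\]
Here $p_j\in\{0,1\}$ is the parity of $\sum_{j<k<n}\gl_k$, and $i^\flat$ is the
largest $j<i$ with $\gl_j>0$, or $0$ if there is none.

\begin{Thm}\label{t:main1}
The $\fg[t]$-modules $L(\bpi)$ and $D(w_\circ\xi_1,\dots,w_\circ\xi_n)$ are
isomorphic.
\end{Thm}

\begin{Thm}\label{t:main2}
The assignment $v\mapsto\bar v_{\bpi}$ defines an isomorphism $M(\gl)\to L(\bpi)$.
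\end{Thm}

In type $BC$ we write $\gl=\bl+\gl^\circ$, where $\gl^\circ$ is the sum of the
blocks equal to $\varpi_n$. Thus $\gl^\circ$ is $0$ or $\varpi_n$ in type $B$, and
$\gl^\circ=\gl_n\varpi_n$ in type $C$. The weight $\bl$ is a partition with at most
$m$ parts. The blocks other than $\varpi_n$ are obtained by cutting its Young
diagram, from the left, into strips of $\kappa$ columns; in type $C$ the last strip
may have only one column.

\subsection{Corollaries}

By Theorem \ref{t:main2}, $L(\bpi)=\bigoplus_{p\ge0}L(\bpi)_p$ is graded by the
degree in $t$. Let $c^{\bl}_{\mu\nu}$ denote the Littlewood--Richardson
coefficients.

\begin{Cor}\label{c:mult}
Let $\fg$ be of type $BC$. Every highest weight of the $\fg$-module $L(\bpi)$ has
the form $\mu+\gl^\circ$, with $\mu$ a partition with at most $m$ parts, and
\[
[L(\bpi)_p:V(\mu+\gl^\circ)]=\sum_\nu c^{\bl}_{\mu\nu}.
\]
The sum is over the partitions $\nu$ of $2p$ with all columns even in type $B$, and
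with all rows even in type $C$.
\end{Cor}

\begin{Rem}
Formulas of this shape go back to Chari and Kleber \cite{CK}. For $\gl_n=0$ the
ungraded formula was deduced by Sam \cite{S} from \cite{CG,N13}. Here the formula
comes out of the proof of the theorems; see \eqref{eq:mult}.
\end{Rem}

\section{Proof of main theorems}\label{s:proof}

\subsection{Proof of \boldmath$M(\gl)\cong D(w_\circ\xi_1,\dots,w_\circ\xi_n)$}
\label{ss:classical}

We first reduce the number of relations to be checked.

\begin{Lem}\label{l:rel}
Let $v$ be a vector of weight $\gl$ in a $\fg[t]$-module on which $\fg$ acts locally
finitely. If $\fn_+[t]v=0$ and $(f_\ga\otimes t)v=0$ for all $\ga\in\gD_+^1$, then
$v$ satisfies \eqref{eq:rel}.
\end{Lem}

\begin{proof}
Local finiteness gives $f_i^{\gl_i+1}v=0$. For $s\ge1$ we have
$(\ga_i^\vee\otimes t^s)v=[e_i\otimes t^{s-1},f_i\otimes t]v=0$. Taking brackets
with $t\fh[t]$, we get $(f_\ga\otimes t^s)v=0$ for $\ga\in\gD_+^1$ and $s\ge1$. Each
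$\beta\in\Psi$ is a sum of two roots in $\gD_+^1$, so $(f_\beta\otimes t^s)v=0$ for
$s\ge2$.
\end{proof}

Put $v_T=v_{\eta_1+\gL_0}\otimes\dots\otimes v_{\eta_l+\gL_0}$ and
$T(\gl)=U(\fg[t])v_T$. Up to isomorphism, this module does not depend on the order
of the factors.

\begin{Lem}\label{l:T}
We have $T(\gl)\cong D(w_\circ\xi_1,\dots,w_\circ\xi_n)$, and $v\mapsto v_T$ defines
a surjection $M(\gl)\twoheadrightarrow T(\gl)$.
\end{Lem}

\begin{proof}
Suppose that two different blocks occur in the same $\xi_i$. Then they are
$\eta=2\varpi_i$ and $\eta'$, where $\eta'=\varpi_n$ in type $B$ (with $i=n$), and
$\eta'=\varpi_r+\varpi_i$ with $0\le r<i$ in type $C$. For every root $\beta$ of
$\fg$ we have $(\beta,\eta)\in\Z$ and $|(\beta,\eta-\eta')|\le1$. So no real root
has products of strictly opposite signs with $\eta+\gL_0$ and $\eta'+\gL_0$. The
first assertion now follows from Lemma \ref{l:dem}: part (ii) is applied to each
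nonzero $\xi_i$, and then part (i).

Every block $\eta$ is dominant and satisfies $(\ga,\eta)\le1$ for $\ga\in\gD_+^1$.
By \eqref{eq:ext}, each factor of $v_T$ is therefore killed by $\fn_+[t]$ and by
$f_\ga\otimes t$ for $\ga\in\gD_+^1$. Apply Lemma \ref{l:rel}.
\end{proof}

It remains to show that this surjection is injective. Let $\fu$ be the abelian
subalgebra of $\fg[t]$ spanned by the $f_\beta\otimes t$ ($\beta\in\Psi$). By the
PBW theorem, the part of $M(\gl)$ of degree $p$ is
\begin{equation}\label{eq:PBW}
M(\gl)_p=U(\fn_-)S^p(\fu)v .
\end{equation}
It is finite-dimensional, because $U(\fg)v\cong V(\gl)$ and the graded pieces of
$U(t\fg[t])$ are finite-dimensional. In type $A$ we have $\fu=0$, so $M(\gl)$ is
simple and we are done. For the rest of this subsection, $\fg$ is of type $BC$.

Let $E=\C^m$, and let $\fl\cong\mathfrak{gl}(E)$ be the subalgebra of $\fg$ spanned
by the root spaces for $\ve_i-\ve_j$ ($i,j\le m$) and the first $m$ elements of the
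basis of $\fh$ dual to $\ve_1,\dots,\ve_n$. Write $V_E(\mu)$ for the simple
$\fl$-module with highest weight $\mu$. Let $\sigma=1$ in type $B$ and $\sigma=-1$
in type $C$. As an $\fl$-module, $\fu$ is $\ext^2E^*$ or $S^2E^*$ respectively. We
identify it with the span of the tensors
\[
y_{ij}=\theta_i\otimes\theta_j-\sigma\,\theta_j\otimes\theta_i\in E^*\otimes E^*,
\]
where $\theta_1,\dots,\theta_m$ are the coordinates on $E$.

Set $\fp=\fl\ltimes\fu\subseteq\fg[t]$. The weight $\varpi_n$ defines a character
$\chi$ of $\fp$, equal to $\frac\kappa2\mathrm{tr}$ on $\fl$ and to zero on $\fu$.
Thus $\gl^\circ$ also defines a character, and we twist the action of $\fp$ on
$M(\gl)$ and $T(\gl)$ by $-\gl^\circ$. The generators then have $\fl$-weight $\bl$,
and we obtain $\fp$-module maps
\[
R\longrightarrow M(\gl)\longrightarrow T(\gl),\qquad
R=U(\fp)\otimes_{U(\fl)}V_E(\bl)=\bigoplus_{p\ge0}R_p,
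\]
where $R_p=S^p(\fu)\otimes V_E(\bl)$.

\begin{Lem}\label{l:hw}
The $\fg$-highest weight vectors of $M(\gl)_p$ are exactly the $\fl$-highest weight
vectors in the image of $R_p$. Their $\fg$-weights have the form $\mu+\gl^\circ$,
with $\mu$ a partition with at most $m$ parts.
\end{Lem}

\begin{proof}
The roots in $\Psi$ are congruent modulo $\sum_{i<m}\Z\ga_i$. So the weights of
$S^p(\fu)v$ lie in a single coset $X$ of this lattice. By \eqref{eq:PBW}, the sum of
the weight spaces of $M(\gl)_p$ with weights in $X$ is
$U(\fn_-\cap\fl)S^p(\fu)v$, which is the image of $R_p$. Again by \eqref{eq:PBW},
this space is killed by $e_m,\dots,e_n$.

Conversely, a highest weight of $M(\gl)_p$ is a weight of
$M(\gl)_p/\fn_-M(\gl)_p$, hence of $S^p(\fu)v$. Therefore it lies in $X$ and has the
form $\mu+\gl^\circ$ with $\mu\in\sum_{i\le m}\Z\ve_i$. Its dominance gives
$\mu_1\ge\dots\ge\mu_m\ge0$; in type $B$ we use here that $\gl^\circ$ is $0$ or
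$\varpi_n$.
\end{proof}

The following proposition is the heart of the article.

\begin{Prop}\label{p:key}
Let $y\in R_p$ be a nonzero $\fl$-highest weight vector whose weight $\mu$ is a
partition. Then the image of $y$ in $T(\gl)$ is nonzero.
\end{Prop}

We first deduce the isomorphism from it. The kernel of $M(\gl)\to T(\gl)$ is graded.
If it were nonzero, it would contain a $\fg$-highest weight vector of some
$M(\gl)_p$. By Lemma \ref{l:hw} and the complete reducibility of $R_p$, this vector
would lift to a vector $y$ as in the proposition, a contradiction. Hence
\begin{equation}\label{eq:MT}
M(\gl)\cong T(\gl)\cong D(w_\circ\xi_1,\dots,w_\circ\xi_n).
\end{equation}
The lemma and the proposition also give, for every partition $\mu$ with at most $m$
parts,
\begin{equation}\label{eq:mult}
[M(\gl)_p:V(\mu+\gl^\circ)]=[R_p:V_E(\mu)]
=[S^p(\fu^*)\otimes V_E(\mu):V_E(\bl)]=\sum_\nu c^{\bl}_{\mu\nu},
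\end{equation}
with $\nu$ as in Corollary \ref{c:mult}. The last equality is Littlewood's
decomposition of $S^p(\ext^2E)$ and $S^p(S^2E)$ \cite[I.5, Example 5]{Mac}.

To prove the proposition we use an exterior algebra. Let $F=\C^k$, where $k$ is a
multiple of $\kappa$, and let $\cF=\ext(E\otimes F)$. Denote its standard generators
by $\psi_{ia}$ ($i\le m$, $a\le k$) and the corresponding odd derivations by
$\partial_{ia}$. Let $Z$ be the space of bilinear forms $z=(z_{ab})$ on $F$ with
$z_{ba}=\sigma z_{ab}$. For each $z\in Z$, the natural action of $\fl$ on $\cF$
extends to $\fp$ by
\[
y_{ij}\longmapsto\sum_{a,b}z_{ab}\,\partial_{ia}\partial_{jb}.
\]
Call this $\fp$-module $\cF_z$. Each $g\in GL(F)$ induces an isomorphism
$\cF_z\to\cF_{gz}$. Let $z_0\in Z$ be block diagonal, with blocks $(1)$ in type $B$
and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in type $C$. For a
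Young diagram $\nu$ with at most $m$ rows and $k$ columns, let $\psi_\nu$ be the
product, in any order, of the $\psi_{ia}$ over the boxes $(i,a)$ of $\nu$.

\begin{Lem}\label{l:fock}
If $\bl$ has at most $k$ columns, then $v_T\mapsto\psi_{\bl}$ defines an isomorphism
of $\fp$-modules from $U(\fp)v_T$ onto $U(\fp)\psi_{\bl}\subseteq\cF_{z_0}$.
\end{Lem}

\begin{proof}
Let $\fk\subseteq\hfg$ be generated by $e_i,f_i$ for $0\le i<m$. It is
$\mathfrak{so}_{2m}$ in type $B$ and $\mathfrak{sp}_{2m}$ in type $C$, and
$\{x-\chi(x)K\mid x\in\fp\}$ is a parabolic subalgebra of it. For a block $\eta$,
the vector $v_{\eta+\gL_0}$ has $\fk$-weight $\eta-\chi$. By \eqref{eq:ext} it is a
highest weight vector for a suitable Borel subalgebra of $\fk$. So it generates the
simple $\fk$-module with extremal weight $\eta-\chi$. If $\eta=\varpi_n$, this
module is trivial. Hence the factors $v_{\varpi_n+\gL_0}$ of $v_T$ contribute only
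the character $\gl^\circ$, which we have removed.

Now let $\eta\ne\varpi_n$ and consider $\ext(E\otimes\C^\kappa)$ with the form
$z_0$. The operators $x-\chi(x)$ ($x\in\fp$) and
$\sum_{a,b}(z_0)_{ab}\psi_{ia}\psi_{jb}$ span the usual fermionic representation of
$\fk$ (see \cite{H}). It is the spin module in type $B$ and $\ext(E\oplus E^*)$ in
type $C$. The vector $\psi_\eta$ has $\fk$-weight $\eta-\chi$, and we claim that
this weight has maximal length among the weights of $U(\fk)\psi_\eta$.

In type $B$ all weights have the same length. In type $C$ write
$\eta=\omega_r+\omega_s$ with $0\le r\le s\le m$. The algebra $\fk$ preserves the
number of factors $\psi_{i1}$ minus the number of factors $\psi_{i2}$, which is
$s-r$ for $\psi_\eta$. So every weight of $U(\fk)\psi_\eta$ has coordinates in
$\{0,\pm1\}$, at least $s-r$ of them zero. The weight $\eta-\chi$ has exactly $s-r$
zero coordinates, which proves the claim.

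Thus $\psi_\eta$ also generates the simple $\fk$-module with extremal weight
$\eta-\chi$, and $U(\fp)v_{\eta+\gL_0}\cong U(\fp)\psi_\eta$. Finally, $\fp$ acts by
even operators and $z_0$ is block diagonal. So $\cF_{z_0}$ is the tensor product of
$k/\kappa$ copies of the $\fp$-module $\ext(E\otimes\C^\kappa)$. Up to sign,
$\psi_{\bl}$ is the tensor product of the $\psi_{\eta_j}$ ($\eta_j\ne\varpi_n$) and
some copies of the $\fp$-invariant vector $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $d=|\bl|$, so that $|\mu|=d-2p$, and take $k\ge d$. By skew Howe duality
\cite[Theorem 4.1.1]{H}, the $GL(F)$-module $H=\Hom_{\fl}(V_E(\bl),\cF)$ is simple.
For $z\in Z$ and $\iota\in H$, let $\Phi_{z,\iota}\colon R\to\cF_z$ be the
$\fp$-module map extending $\iota$. It is polynomial in $z$ and linear in $\iota$,
and
\begin{equation}\label{eq:equiv}
g\circ\Phi_{z,\iota}=\Phi_{gz,g\iota}\qquad(g\in GL(F)).
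\end{equation}
Let $\iota_0\in H$ send the highest weight vector to $\psi_{\bl}$. Suppose that $y$
maps to zero in $T(\gl)$. Then $\Phi_{z_0,\iota_0}(y)=0$ by Lemma \ref{l:fock}.

Let $B\subseteq GL(F)$ be the group of upper triangular matrices. It preserves the
line $\C\psi_{\bl}$, and hence the line $\C\iota_0$. By the Gram--Schmidt process,
the orbit $Bz_0$ contains every form whose restrictions to
$\C^\kappa,\C^{2\kappa},\dots,\C^k$ are nondegenerate, so it is dense in $Z$.
Therefore \eqref{eq:equiv} gives $\Phi_{z,\iota_0}(y)=0$ for all $z\in Z$. Since
$GL(F)\iota_0$ spans $H$, a second application of \eqref{eq:equiv} gives
\begin{equation}\label{eq:all}
\Phi_{z,\iota}(y)=0\qquad\text{for all }z\in Z\text{ and all }\iota\in H.
\end{equation}

We now choose $z$ and $\iota$ violating \eqref{eq:all}. Symmetrization
$y_1\cdots y_p\mapsto\sum_{\tau\in\mathfrak S_p}y_{\tau(1)}\otimes\dots\otimes
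y_{\tau(p)}$ embeds $S^p(\fu)$ in $(E^*)^{\otimes2p}$, and so embeds $R_p$ in
$(E^*)^{\otimes2p}\otimes V_E(\bl)$. Since $\mu$ is a partition, $V_E(\mu)$ occurs
in $E^{\otimes(d-2p)}$. By complete reducibility there is an $\fl$-module map
\[
\varphi\colon(E^*)^{\otimes2p}\otimes V_E(\bl)\longrightarrow E^{\otimes(d-2p)}
\quad\text{with}\quad\varphi(y)\ne0 .
\]
Let $\iota\colon V_E(\bl)\to E^{\otimes2p}\otimes E^{\otimes(d-2p)}=E^{\otimes d}$
be its adjoint. We regard $\iota$ as an element of $H$ by identifying
$E^{\otimes d}$ with the span of the monomials
$\psi_{i_11}\psi_{i_22}\cdots\psi_{i_dd}$. Let $z$ have the entries
$z_{2a-1,2a}=1$ and $z_{2a,2a-1}=\sigma$ for $1\le a\le p$, and no other nonzero
entries. On $\cF_z$ the element $y_{ij}$ acts as
\[
\sum_{a=1}^p\big(\partial_{i,2a-1}\partial_{j,2a}
-\sigma\,\partial_{j,2a-1}\partial_{i,2a}\big).
\]
The $a$-th summand is minus the contraction of the tensor factors $2a-1$ and $2a$
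with $y_{ij}$. When $p$ such operators are applied to $E^{\otimes d}$, only the
terms using each $a$ exactly once survive. Hence
$\Phi_{z,\iota}(y)=(-1)^p\varphi(y)\ne0$, which contradicts \eqref{eq:all}.
\end{proof}

\subsection{Proof of \boldmath$M(\gl)\twoheadrightarrow L(\bpi)$}\label{ss:ML}

Here $\fg$ is of type $ABC$, and we assume that $\bpi$ satisfies (I). For (II), read
the Dynkin diagram in the opposite direction; the argument uses only that it is a
path. Put $v_{i,j}=x^-_{i,0}x^-_{i+1,0}\cdots x^-_{j,0}v_{\bpi}$ for $i\le j$, and
$v_{j+1,j}=v_{\bpi}$.

\begin{Prop}\label{p:string}
For $1\le i\le j\le n$ and $r\in\Z$, we have
$(x^-_{i,r+1}-\zeta_ix^-_{i,r})\,v_{i+1,j}=0$.
\end{Prop}

\begin{proof}
We begin with a consequence of \eqref{eq:D1}. Suppose that $U_q(\mathbf L\fh)$ acts
on a vector $w$ by scalars, and that $x^-_{k,r}w=\zeta_k^rx^-_{k,0}w$ for all $r$.
Then $U_q(\mathbf L\fh)$ acts on $x^-_{k,0}w$ by scalars, and the eigenvalue of
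$\phi_i^\pm(u)$ is multiplied by the expansion of
\begin{equation}\label{eq:factor}
q_i^{-c_{ik}}\,\frac{1-q_i^{c_{ik}}\zeta_ku}{1-q_i^{-c_{ik}}\zeta_ku}.
\end{equation}

We argue by induction on $j-i$. By the induction hypothesis and the above,
$U_q(\mathbf L\fh)$ acts by scalars on each $v_{k,j}$ with $i<k\le j+1$. By
\eqref{eq:lwt}, the eigenvalue of $\phi_i^\pm(u)$ on $v_{\bpi}$ is
\[
q_i^{\gl_i}\,\frac{1-\zeta_iq_i^{-2\gl_i}u}{1-\zeta_iu}.
\]
If $j>i$, the eigenvalue on $v_{i+1,j}$ is this function times \eqref{eq:factor}
for $k=i+1$. Condition (I) says that the new denominator cancels the old numerator.
So for all $j\ge i$, the eigenvalue on $v_{i+1,j}$ is a polynomial divided by
$1-\zeta_iu$, and
\begin{equation}\label{eq:pole}
(1-\zeta_iu)\big(\phi_i^+(u)-\phi_i^-(u)\big)v_{i+1,j}=0 .
\end{equation}

Let $x=x^-_{i,r+1}-\zeta_ix^-_{i,r}$. Since $L_q(\bpi)$ is simple and $xv_{i+1,j}$
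has weight less than $\gl$, it suffices to show that every $x^+_{k,s}$ kills
$xv_{i+1,j}$. For $k<i$ or $k>j$ this is clear from the weights. For $k=i$ it
follows from \eqref{eq:D2} and \eqref{eq:pole}. Let $i<k\le j$. The commutator
$[x^+_{k,s},x^-_{k,0}]$ acts on $v_{k+1,j}$ by a scalar, so by \eqref{eq:D2} the
vector $x^+_{k,s}xv_{i+1,j}$ is a multiple of
\[
x\,x^-_{i+1,0}\cdots x^-_{k-1,0}\,x^-_{k+1,0}\cdots x^-_{j,0}\,v_{\bpi}
=x^-_{k+1,0}\cdots x^-_{j,0}\,\big(x\,v_{i+1,k-1}\big).
\]
This is zero by the induction hypothesis for the pair $(i,k-1)$.
\end{proof}

Taking $r=0$ and setting $q=1$, we obtain in $L(\bpi)$
\begin{equation}\label{eq:mono}
(f_i\otimes t)f_{i+1}\cdots f_j\,\bar v_{\bpi}=0\qquad(i\le j).
\end{equation}
For $\ga=\ga_i+\dots+\ga_j$, the element $f_\ga\otimes t$ is a nonzero multiple of
$[\cdots[[f_i\otimes t,f_{i+1}],f_{i+2}],\dots,f_j]$. In each monomial of this
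commutator, the factors to the right of $f_i\otimes t$ have increasing indices. Let
$f_{i+1}\cdots f_k$ ($k\ge i$) be their longest initial run with consecutive indices
starting at $i+1$. The factors after this run have indices at least $k+2$, so they
commute with $(f_i\otimes t)f_{i+1}\cdots f_k$. By \eqref{eq:mono}, each monomial
kills $\bar v_{\bpi}$.

Thus $(f_\ga\otimes t)\bar v_{\bpi}=0$ for all $\ga\in\gD_+^1$, and Lemma
\ref{l:rel} gives $M(\gl)\twoheadrightarrow L(\bpi)$. In type $A$ the module
$M(\gl)$ is simple, so both theorems are now proved in that type.

\subsection{Proof of \boldmath$L(\bpi)\twoheadrightarrow
D(w_\circ\xi_1,\dots,w_\circ\xi_n)$}

Let $\fg$ be of type $BC$. We first treat a single block.

\begin{Lem}\label{l:block}
Let $\eta$ be a block, and let $L_q(\brho)$, $\brho\in P_{\bA}^+$, be a minimal
affinization of $V_q(\eta)$. Then $L(\brho)\cong M(\eta)\cong T(\eta)$.
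\end{Lem}

\begin{proof}
By \eqref{eq:MT} and Subsection \ref{ss:ML}, it suffices to show that
$\dim L_q(\brho)\ge\dim M(\eta)$. Formula \eqref{eq:mult} gives
$M(\varpi_n)\cong V(\varpi_n)$ and the following isomorphisms of $\fg$-modules:
\begin{align*}
M(\omega_r)&\cong\bigoplus_{0\le p\le r/2}V(\omega_{r-2p})
&&\text{(type $B$, $1\le r\le n$)},\\
M(\omega_r+\omega_s)&\cong\bigoplus_{0\le p\le r}V(\omega_{r-p}+\omega_{s-p})
&&\text{(type $C$, $0\le r\le s<n$)}.
\end{align*}
Indeed, the only relevant $\nu$ is a column of height $2p$ in the first case, and
the rectangle $(2^p)$ in the second. In type $B$ the lemma now follows from Theorem
\ref{t:B}.

In type $C$, every $M(\varpi_i)$ is simple. This settles the blocks $\varpi_i$, and
shows that $L_q(\bw_{i,a})\cong V_q(\omega_i)$ over $U_q(\fg)$ for all $i$ and $a$.
By \eqref{eq:chain}, the remaining case is
\[
\brho=\bw_{r,a}\bw_{s,b},\qquad 1\le r\le s<n,\qquad a/b=q^{\pm(s-r+2)} .
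\]
Let $L_q(\bnu)$ be a composition factor of
$V=L_q(\bw_{r,a})\otimes L_q(\bw_{s,b})$, and write
$\bnu=\brho\prod\ba_{i,c}^{-u(i,c)}$ as in Theorem \ref{t:FM}.

We claim that $u(n,c)=0$ for all $c$. The argument is a two-sided version of the
right-negativity argument of \cite{FM}. Suppose that $u(n,c)>0$. Consider the pairs
$(i,y)\in I\times\Z$ with $u(i,cq^{y-d_i})>0$ and $i+y\ge n+2$. The pair $(n,2)$ is
one of them; choose one with $y$ maximal. By \eqref{eq:A}, the element
$\ba_{i,cq^{y-d_i}}^{-1}$ contains $\bw_{i,cq^y}^{-1}$, which must be cancelled in
$\bnu$. If it were cancelled by a factor $\ba_{j,cq^{y'-d_j}}^{-1}$, then
\eqref{eq:A} would give $j=i\pm1$ and $y'\ge y+1$, against the choice of $(i,y)$.
Hence $\bw_{i,cq^y}$ is a factor of $\brho$. Since \eqref{eq:A} is symmetric in $q$
and $q^{-1}$, $\brho$ also has a factor $\bw_{i',cq^{-y'}}$ with $i'+y'\ge n+2$. As
$y,y'>0$, these are the two factors of $\brho$. So
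\[
s-r+2=y+y'\ge2n+4-r-s ,
\]
that is, $s\ge n+1$. This contradiction proves the claim.

It follows that $\wt(\bnu)$ is a partition of $r+s$ dominated by
$\omega_r+\omega_s$. Thus $\wt(\bnu)=\omega_{r-j}+\omega_{s+j}$ for some $j\ge0$.
The case $j=0$ occurs once, with $\bnu=\brho$. If $j>0$, then $L_q(\bnu)$ is a
subquotient of a tensor product of at most two fundamental modules, which is
$V_q(\omega_{r-j})\otimes V_q(\omega_{s+j})$ over $U_q(\fg)$.

Recall that for $\mu,\mu',\mu''\in P^+$, the module $V(\mu)$ can occur in
$V(\mu')\otimes V(\mu'')$ only if $\mu-\mu''$ is a weight of $V(\mu')$, and that it
does occur if $\mu-\mu''\in W\mu'$ \cite{PRV}. Take
$\mu=\omega_{r-p}+\omega_{s-p}$ with $0\le p\le r$. The weight $\mu-\omega_{s+j}$
has exactly $r+j$ nonzero coordinates, all equal to $\pm1$. For $j=0$ it lies in
$W\omega_r$, so $V_q(\mu)$ occurs in $V$. For $j>0$ it is not a weight of
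$V(\omega_{r-j})\subseteq\ext^{r-j}\C^{2n}$, so $V_q(\mu)$ does not occur in
$L_q(\bnu)$. Therefore $V_q(\mu)$ occurs in $L_q(\brho)$ for every $p$, as required.
\end{proof}

Now let $\gl$ be arbitrary. Group the factors of
$\bpi=\bw_{i_1,b_1}\cdots\bw_{i_N,b_N}$ as in Subsection \ref{ss:main}, so that
$\bpi=\bpi_1\cdots\bpi_l$ and $L_q(\bpi_j)$ is a minimal affinization of
$V_q(\eta_j)$. In the tensor products below, take the factors in this order in case
(I) and in the reverse order in case (II). By \eqref{eq:chain}, Theorem \ref{t:cyc}
applies both to $\bpi$ and to each $\bpi_j$. It gives embeddings
\[
L_q(\bpi)\hookrightarrow\bigotimes_{j}L_q(\bpi_j)\hookrightarrow
\bigotimes_{k}L_q(\bw_{i_k,b_k}),\qquad v_{\bpi}\mapsto\bigotimes_jv_{\bpi_j}.
\]
Since $U_{\bA}$ is a Hopf subalgebra, the first one maps $L_{\bA}(\bpi)$ into
$\bigotimes_jL_{\bA}(\bpi_j)$. Setting $q=1$ and using Lemma \ref{l:block}, we
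obtain a $\fg[t]$-module map
\[
L(\bpi)\longrightarrow\bigotimes_jL(\bpi_j)\cong\bigotimes_jT(\eta_j),\qquad
\bar v_{\bpi}\longmapsto v_T ,
\]
whose image is $T(\gl)\cong D(w_\circ\xi_1,\dots,w_\circ\xi_n)$.

The composite $M(\gl)\twoheadrightarrow L(\bpi)\twoheadrightarrow T(\gl)$ sends $v$
to $v_T$, so it is the isomorphism \eqref{eq:MT}. Hence both maps are isomorphisms.
This proves Theorems \ref{t:main1} and \ref{t:main2}, and Corollary \ref{c:mult}
follows from Lemma \ref{l:hw} and \eqref{eq:mult}.\qed

\end{document}
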